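# A short proof of Fu's theorem on Siegel–Veech measures of convex flat cone spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fu proved that the Siegel–Veech measures of convex flat cone spheres with positive curvature gap are absolutely continuous and piecewise analytic, and determined their behaviour near zero. We give a short proof of the full theorem, including the uniform counting bound on which it rests. We also improve the bound on the support by a factor $\sqrt2$.

## 1. Introduction

Fix $k\in(0,1)^n$ with $\sum k_i=2$. Write $k_I=\sum_{i\in I}k_i$, and assume that the *curvature gap* $\delta=\min_I|1-k_I|$ is positive. Thus $k_I\le1$ implies $k_I\le1-\delta$.

Let $\mathcal M$ be the space of oriented flat spheres $X$ with labelled cone points $\Sigma=\{x_1,\dots,x_n\}$ of angles $2\pi(1-k_i)$, up to similarity. Let $\mu$ be Thurston's complex hyperbolic volume on $\mathcal M$. The *normalized length* of a curve $\gamma$ is $\ell(\gamma)=|\gamma|/\sqrt{\operatorname{Area}X}$. The Siegel–Veech measures of a Borel set $E\subset(0,\infty)$ are

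$$\mu^{sc}(E)=\int_{\mathcal M}\#\{\text{saddle connections }\gamma:\ell(\gamma)\in E\}\,d\mu,$$

$$\mu^{cg}(E)=\int_{\mathcal M}\#\{\text{parallel classes of closed geodesics }\gamma:\ell(\gamma)\in E\}\,d\mu .$$

Geodesics are unoriented, may cross themselves, and have no cone point in their interior. Closed geodesics are traversed once. Two of them are parallel if they bound an immersed flat cylinder in $X\setminus\Sigma$.

Call a pair $\{i,j\}$ *admissible* if $k_i+k_j<1$, and name it so that $k_i\le k_j$. Let $B_{ij}$ be the moduli space obtained by replacing $k_i,k_j$ by their sum. If it is a point, its volume is $1$. The $B_{ij}$ are the codimension-one strata of Thurston's completion of $\mathcal M$. Put

$$\kappa_{ij}=\frac{\sin\pi k_i\,\sin\pi k_j}{\sin\pi(k_i+k_j)},\qquad 
L_{ij}=\pi(1-k_i-k_j)\,\kappa_{ij}\Bigg(1+\sum_{1\le m<\frac1{2-2k_j}}\frac1{4\sin^2 (m\pi k_j)}\Bigg).$$

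**Theorem.** *Let $n\ge4$. For every $R$, the numbers of saddle connections and of parallel classes of closed geodesics with $\ell<R$ are bounded on $\mathcal M$. Moreover:*

1. *$\mu^{sc}$ and $\mu^{cg}$ are absolutely continuous.*
2. *There are $0=t_0<t_1<\cdots\to\infty$ such that $\mu^{sc}(0,R)$ and $\mu^{cg}(0,R)$ are real analytic in $R$ on each $(t_i,t_{i+1})$.*
3. *$\mu^{cg}$ is supported in $[\sqrt{2\pi\delta},\infty)$.*
4. *As $\varepsilon\to0$,*
$$\mu^{sc}(0,\varepsilon)=\sum_{\{i,j\}\text{ admissible}}L_{ij}\,\mu(B_{ij})\,\varepsilon^2+O(\varepsilon^4).$$

### Previous work

With $\sqrt{\pi\delta}$ in part 3, this is the main theorem of Fu [F2]. I know of no other proof. Fu takes the uniform counting bound and part 3 from two earlier papers, [FT] with Tahar and [F1]. These compare length with self-intersection number, using flat annuli, generalized surgeries along convex hulls, and an inductive thick–thin decomposition. For part 4, [F2, §§5–8] builds charts near boundary strata of every codimension, approximates the metric there by a product, and runs a double induction.

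### What is new

* **The counting bound follows from one inequality.** In a suitable conformal coordinate, the Euclidean total curvature $K$ of a short geodesic satisfies $K\le(1-\delta)(K+\pi)+2$. This bounds the number of crossings of two geodesics, however the cone points cluster (§4).
* **Part 4 needs only the merging of two cone points.** The volume form is computed exactly. The error term is the volume of a bounded set in which two linear coordinates are small (§6). No higher strata, metric completion or metric approximation are needed.
* **The constant in part 3 is larger** (§3).

No result of [F1], [F2] or [FT] is used. I do keep two of Fu's ideas: the semialgebraic route to part 2, with the same kind of general integration theorem, and the list of saddle connections in Lemma 7. Fu's further results, on several simultaneous short saddle connections and on constants depending only on $(n,\delta)$, are not part of the theorem and are not reproved.

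Throughout, $C$ and the constants in $O(\cdot)$ depend only on $k$. Lemmas 1–5 also hold for $n=3$.

## 2. Standard tools

We use the Gauss–Bonnet formula in the following form. If a flat disc has piecewise geodesic boundary with interior angles $a_1,\dots,a_p$, and its interior cone points are indexed by $I$, then

$$\sum_h(\pi-a_h)=2\pi(1-k_I).\tag{GB}$$

Since all cone angles are less than $2\pi$, a shortest path has no cone point in its interior. We also use four published results.

**(T1) Schwarz–Christoffel form** [Tr]. In any coordinate $z$ identifying $X$ conformally with $\mathbb C\cup\{\infty\}$, the metric is a constant multiple of $\prod|z-z_i|^{-k_i}|dz|$, where $z_i=z(x_i)$. A factor with $z_i=\infty$ is omitted.

**(T2) Delaunay tessellation** [BS, §2]. An *empty disc* is a local isometry from an open Euclidean disc to $X\setminus\Sigma$, extended continuously to the closed disc. The convex hulls of the preimages of $\Sigma$ in empty discs project to the cells of a cell decomposition of $X$. A geodesic triangulation with vertex set $\Sigma$ refines this tessellation if and only if, at each edge, the two opposite angles sum to at most $\pi$. The edges of the tessellation are then those with sum less than $\pi$.

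**(T3) Thurston's coordinates** [Th, §3]. Let $T$ be a geodesic triangulation with vertex set $\Sigma$, and let $F\subset T$ be a spanning tree. Cut along $F$ and develop into $\mathbb C$. The two copies of $e\in F$ give vectors $z_e$ and $\omega_ez_e$. Here $\omega_e=\exp(\pm2\pi\sqrt{-1}\,k_I)$, where $I$ indexes a component of $F\setminus e$. The polygon closes, so $z=(z_e)$ lies in

$$V_T=\Big\{z\in\mathbb C^{n-1}:\sum(1-\omega_e)z_e=0\Big\}.$$

These are projective charts on $\mathcal M$ with linear transition maps. All developed edge vectors are linear in $z$. The area $A(z)$ is a Hermitian form of signature $(1,n-3)$. In linear coordinates with $A=|u_0|^2-|u_1|^2-\dots-|u_{n-3}|^2$, put $w_h=u_h/u_0$. With the normalization of [F2],

$$d\mu=(1-|w|^2)^{-(n-2)}\,dw,\tag{1}$$

where $dw$ is Lebesgue measure.

We note three consequences.

* Since $\delta>0$, no $\omega_e$ equals $1$. So *any $n-2$ of the $z_e$ are coordinates on $V_T$.*
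* Any $z\in V_T$ whose triangles are positively oriented defines a point of $\mathcal M$. Indeed, the resulting cone angles are positive and congruent to $2\pi(1-k_i)$ modulo $2\pi$. So they are at least $2\pi(1-k_i)$, and their sum forces equality.
* Integrating out $u_0$ shows that, for a $\mathbb C^*$-invariant Borel set $D\subset\{A>0\}$,
$$\mu(D/\mathbb C^*)=\tfrac{n-2}{\pi}\operatorname{vol}(D\cap\{A<1\}),\tag{2}$$
where $\operatorname{vol}$ is Lebesgue measure in the coordinates $u$.

**(T4) Semialgebraic sets.** Sets defined by first-order formulas in polynomial inequalities are semialgebraic (Tarski–Seidenberg). If $S\subset\mathbb R\times\mathbb R^N$ is bounded and semialgebraic, the volume of the slice $S_t$ is real analytic in $t$ outside a finite set. Indeed, by [CLR] it is a polynomial in globally subanalytic functions of $t$ and their logarithms, and such functions are analytic outside a finite set [DM].

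## 3. Convex discs and part 3

The first lemma is a case of Alexandrov's isoperimetric inequality, together with an inradius bound. We include the classical proof by inner parallel curves (see [BZ, Ch. 1]).

**Lemma 1.** *Let $\Delta$ be a compact flat disc whose interior cone points have positive curvatures with sum at most $1-\delta$. Suppose $\partial\Delta$ is piecewise geodesic of length $L$, with all corner angles less than $\pi$. Then every point is within $L/(2\pi\delta)$ of $\partial\Delta$, and $\operatorname{Area}\Delta\le L^2/(4\pi\delta)$.*

*Proof.* Let $u$ be the distance to $\partial\Delta$. A shortest path to $\partial\Delta$ ends perpendicularly in the interior of a side. Unfolding these paths shows that $u$ is locally the minimum of finitely many affine functions with unit gradient. At a cone point this holds sector by sector. So $u$ is affine on the triangles of some finite triangulation, and locally concave away from the cone points.

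Let $t\in(0,\max u)$ not be the value of $u$ at a vertex. Then $\{u\ge t\}$ has polygonal boundary with convex corners. Its components are discs, because $\{u<t\}$ is connected. Let $P(t)$ be its perimeter, and let $e$ run over its exterior angles. The sides move inward at unit speed, so (GB) gives

$$P'(t)=-\sum2\tan(e/2)\le-\sum e\le-2\pi\delta .$$

At the finitely many other values of $t$, the function $P$ cannot jump upward. Such a jump would require an edge with $u$ increasing on both sides, contrary to concavity. Hence $0\le P(t)\le L-2\pi\delta t$. This bounds both $\max u$ and $\operatorname{Area}\Delta=\int P\,dt$ as claimed. ∎

**Proof of part 3.** Let $\gamma$ be a closed geodesic of length $L$. It is not simple, by (GB) and $\delta>0$. Cutting along $\gamma$ therefore gives discs that each have at least one corner, and all corner angles are less than $\pi$. By (GB), each disc has $k_I<1$, so Lemma 1 applies.

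The perimeters $L_\Delta$ sum to $2L$. Each is at most $L$: the graph $\gamma$ has even degrees, hence no bridge, so every edge borders two different discs. Thus

$$\operatorname{Area}X\le\sum\frac{L_\Delta^2}{4\pi\delta}\le\frac{L^2}{2\pi\delta}.\qquad∎$$

For any $p\in X$, possibly a cone point, let $d(p)$ be its distance to $\Sigma\setminus\{p\}$. Let $r(p)$ be its injectivity radius, that is, the radius of the largest open ball in the tangent cone that $\exp_p$ embeds locally isometrically. A saddle connection starting at $p$ has length at least $r(p)$. Fix $M\ge1+1/(\pi\delta)$.

**Lemma 2.** *We have $d(p)\le Mr(p)$. Consequently, all edges of a triangulation refining the Delaunay tessellation have normalized length at most $2M$.*

*Proof.* We may assume $r=r(p)<d(p)$. As in Klingenberg's lemma, maximality of $r$ gives two radii of length $r$ with the same endpoint. They meet at angle $\pi$, since otherwise the open ball would overlap itself. So they form a simple geodesic loop at $p$ of length $2r$.

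One of the two discs it bounds has interior curvature $k_I\le1$, hence $k_I\le1-\delta$. By (GB), its angle at $p$ is $2\pi k_I-\pi$. This angle is less than $\pi$, and its positivity forces $I\neq\emptyset$. By Lemma 1, a cone point in this disc is within $r/(\pi\delta)$ of the loop, hence within $Mr$ of $p$.

Now let $X$ have area $1$, and let $p$ be the centre of an empty disc. Then $\pi r(p)^2\le1$, so the radius of the disc is at most $d(p)\le M$. ∎

## 4. Two geodesics cross boundedly often

**Lemma 3.** *There is an absolute constant $r_0\in(0,1)$ such that every $X\in\mathcal M$ has a conformal identification with the round unit sphere with these properties:*

* *(a) every open round ball of radius $2r_0$ carries curvature at most $1-\delta$;*
* *(b) every curve $\gamma$ has round length at most $C\ell(\gamma)$.*

*Proof.* Put $z_n=\infty$. The other cone points carry curvature $2-k_n>1$. Among closed discs in $\mathbb C$ carrying curvature greater than $1$, choose one of least radius. The radius is positive since each $k_i<1$. Make this the unit disc by an affine change of $z$.

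Then each open disc of radius $1$ carries curvature at most $1$, hence at most $1-\delta$. So does $\{|z|>1\}\cup\{\infty\}$. These sets form an open cover of the sphere that does not depend on $X$. A Lebesgue number for this cover gives (a).

By (T1) and $\sum k_i=2$, the flat metric is, up to scale, $\rho$ times the round one. Here $\rho(x)=\prod|x-x_i|^{-k_i}$, with distances taken in $\mathbb R^3$. Clearly $\rho\ge\frac14$. Applying (a) to the ball centred at $x$ gives

$$\rho(x)\le C\max_i|x-x_i|^{\delta-1}.$$

Hence the area $\int\rho^2$ is bounded independently of $X$. Together with $\rho\ge\frac14$, this gives (b). ∎

The next proof uses an inequality of Radon. Its use to compare turning in a conformal metric with Euclidean turning goes back to Reshetnyak (see [Fi, §2]).

**Lemma 4.** *Two compact geodesic segments $\gamma_1,\gamma_2$ in $X\setminus\Sigma$ that are nowhere tangent to each other cross at most $C(1+\ell(\gamma_1))(1+\ell(\gamma_2))$ times, counted with multiplicity.*

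*Proof.* By Lemma 3(b), it suffices to bound the number of crossings of two geodesic arcs of round length at most $r_0$. Assume that they meet, and rotate the sphere so that they meet at $z=0$.

Put $b=\tan(r_0/2)$. A point at round distance $s$ from $0$ has $|z|=\tan(s/2)$, and $|dz|$ is $\frac12(1+|z|^2)$ times the round length element. So each arc lies in $\{|z|\le b\}$ and has Euclidean length at most $b$. Let $I=\{i:|z_i|<2b\}$. Since $2b\le\tan r_0$, Lemma 3(a) gives $k_I\le1-\delta$.

*Step 1: each arc has Euclidean total curvature less than $6/\delta$.* Along an arc $z(t)$, choose continuous arguments $\theta=\arg z'$ and $\alpha_i=\arg(z-z_i)$ for the finite $z_i$. Put $K=\int|\theta'|$, which is finite because the arc is compact and smooth. By (T1), being a geodesic means that $z'\prod(z-z_i)^{-k_i}$ has constant argument. Therefore

$$\theta'=\sum k_i\alpha_i' .\tag{3}$$

For $i\notin I$, the arc stays at distance at least $b$ from $z_i$, so $\int|\alpha_i'|\le1$.

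For $i\in I$, put $\psi=\theta-\alpha_i$ and $\beta=\arccos(\cos\psi)\in[0,\pi]$. The derivative $\alpha_i'=|z'|\sin\psi/|z-z_i|$ has the sign of $\sin\psi$. The function $\beta$ is Lipschitz, and almost everywhere

$$\beta'=\operatorname{sgn}(\sin\psi)\,(\theta'-\alpha_i')\le|\theta'|-|\alpha_i'|.$$

Integrating gives Radon's inequality $\int|\alpha_i'|\le K+\pi$. Now (3) yields

$$K\le(1-\delta)(K+\pi)+2,\qquad\text{so}\qquad K<6/\delta .$$

*Step 2: nearly straight arcs meet at most once.* Let $\eta=\min(\delta,k_1,\dots,k_n)$. Every $k_J\in(0,2)$ is at distance at least $\eta$ from $\mathbb Z$. By Step 1, we can cut each arc into at most $1+6/(\delta\eta)$ subarcs of total curvature less than $\eta$. These subarcs are simple. It suffices to show that a subarc of the first arc meets a subarc of the second at most once.

Suppose not. Take common points $p,q$ that are consecutive along the first subarc. The portions of the two subarcs from $p$ to $q$ bound a disc, with interior angles $a_1,a_2\in(0,2\pi)$. All tangent directions of both portions are within $\eta$ of the direction of $q-p$. So $a_1$ and $a_2$ are each within $2\eta$ of $0$ or $2\pi$.

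Angles are the same in the flat and Euclidean metrics. By (GB), the disc carries curvature $k_J=(a_1+a_2)/2\pi\in(0,2)$. This is within $2\eta/\pi<\eta$ of an integer, a contradiction. ∎

## 5. A finite formula, and parts 1 and 2

There are finitely many combinatorial types of labelled Delaunay tessellations. For each type that occurs, fix a triangulation $T$ refining it. Let $D_T\subset V_T$ be the set of $z$ such that

* all triangles are positively oriented, and
* the opposite angles sum to less than $\pi$ at the edges of the tessellation, and to exactly $\pi$ at the added diagonals.

This set is semialgebraic and $\mathbb C^*$-invariant. An orientation-preserving automorphism of a cell decomposition of the sphere that fixes three vertices is trivial. So (T2) and (T3) give

$$\mathcal M=\bigsqcup_T D_T/\mathbb C^* .$$

By Lemma 2, *each $D_T\cap\{A<1\}$ is bounded.* In particular $\mu(\mathcal M)<\infty$.

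**Lemma 5.** *Fix $R>0$ and $*\in\{sc,cg\}$. The number of objects of type $*$ with $\ell<R$ is bounded on $\mathcal M$. There are finitely many bounded semialgebraic sets $S_\tau$, each contained in some $D_T$, and nonzero linear forms $\lambda_\tau$, such that for every Borel set $E\subset(0,R)$,*

$$\mu^*(E)=\frac{n-2}\pi\sum_\tau\operatorname{vol}\Big\{z\in S_\tau:\frac{|\lambda_\tau(z)|}{\sqrt{A(z)}}\in E\Big\}.\tag{4}$$

*Proof.* Let $z\in D_T$, and let $\gamma$ be a saddle connection or closed geodesic on the corresponding surface. If $\gamma$ is an edge of $T$, call that edge its *itinerary*. Otherwise $\gamma$ crosses edges transversally. Its itinerary is then the sequence of edges crossed, with the directions of crossing. We take it up to reversal, and cyclically if $\gamma$ is closed.

Apply Lemma 4 to compact subsegments of $\gamma$ and of the $3n-6$ edges, whose normalized lengths are bounded by Lemma 2. If $\ell(\gamma)<R$, there are at most $C(1+R)$ crossings. So only finitely many pairs $\tau=(T,\text{itinerary})$ occur with $\ell<R$.

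Given $\tau$, unfold the triangles along the itinerary into a strip. Its vertices depend linearly on $z$, and $\gamma$ becomes a segment. For a saddle connection, the segment joins the two end vertices of the strip. For a closed geodesic, its vector is the translation taking the first edge to its last copy. In both cases the vector is a difference of two fixed vertices, hence a linear form $\lambda_\tau(z)$.

On a given surface, a saddle connection is thus determined by its itinerary. Two closed geodesics with the same itinerary bound a parallelogram in the strip, so they are parallel. Conversely, the itinerary is constant across a flat cylinder, by transversality. So each $\tau$ contributes at most one object on each surface. This proves the uniform bound.

Let $S_\tau$ be the set of $z\in D_T\cap\{A<1\}$ for which $\tau$ is realized. For an edge this is no condition. Otherwise it says that there exist interior points of the successive edges lying in order on one segment. That segment must join the end vertices or, in the closed case, close up smoothly at its end and not earlier. This is a first-order condition, so $S_\tau$ is semialgebraic. Formula (4) now follows from (2). ∎

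**Proof of part 1.** The form $A$ has rank $n-2\ge2$, while $|\lambda_\tau|^2$ has rank $1$. So $|\lambda_\tau|^2/A$ is a nonconstant real analytic function on the connected set $\{A>0\}$. It is therefore a submersion outside a null set, and preimages of null sets are null. Apply (4). ∎

**Proof of part 2.** Apply (T4) to the sets

$$\{(t,z):0<t<R,\ z\in S_\tau,\ |\lambda_\tau(z)|^2<t^2A(z)\}.$$

By (4), $\mu^*(0,t)$ is analytic at all but finitely many $t\in(0,R)$, for every $R$. Take as the $t_i$ the exceptional points of both measures, together with the nonnegative integers. ∎

## 6. Short saddle connections: part 4

As in [EMZ] and [F2], we discard the surfaces with two degenerations and count explicitly on the rest.

### Close pairs of cone points

Let $d_1(X)\le d_2(X)$ be the two smallest of the $\binom n2$ normalized distances between cone points. The following estimate is in the spirit of Masur and Smillie [MS].

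**Lemma 6.** *Two cone points at distance $d$ are joined by a path of Delaunay edges, each of length at most $d$. Moreover, $\mu\{d_1<t\}=O(t^2)$ for $n\ge3$, and $\mu\{d_2<t\}=O(t^4)$ for $n\ge4$.*

*Proof.* Induct over the pairs of cone points in order of distance. Let $q$ be the midpoint of a shortest path between the two points. If some cone point is at distance less than $d/2$ from $q$, it is at distance less than $d$ from both, and induction applies. Otherwise both points lie on the boundary of an empty disc of radius $d/2$. They are then vertices of a Delaunay cell whose edges have length at most $d$.

So if $d_h<t$, where $h\in\{1,2\}$, the Delaunay edges of normalized length less than $t$ contain a forest with $h$ edges. Extend it to a spanning tree. Since $h\le n-2$, the vectors of these $h$ edges are independent linear forms on $V_T$, by (T3). The part of the bounded set $D_T\cap\{A<1\}$ on which they all have modulus less than $t$ has volume $O(t^{2h})$. Sum over the finitely many $T$ and forests, and use (2). ∎

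### The local model

Fix an admissible pair with $k_i\le k_j$. Put $\Theta=2\pi(1-k_i-k_j)$ and $\kappa=\kappa_{ij}$.

Take an infinite planar sector of angle $\Theta/2$ with apex $y$. Cut off a triangle $yp_ip_j$ with angles $\pi k_i,\pi k_j$ at $p_i,p_j$ and with $|p_ip_j|=s$. Call the remaining closed region $W$.

The double of the sector is the cone of angle $\Theta$. In it, the two copies of the triangle form a bigon $Q_s$. This bigon has area $\kappa s^2$ and lies within distance $s/\sin(\Theta/2)$ of $y$. Removing $Q_s$ and gluing its two sides together gives the double $Z_s$ of $W$. It has two cone points, of curvatures $k_i$ and $k_j$, joined by the seam $\sigma$.

Put $c_0=1$, and $c_m=2\sin\big(m\pi(1-k_j)\big)>0$ for integers $1\le m<1/(2-2k_j)$.

**Lemma 7.** *The saddle connections of $Z_s$ are $\sigma$, of length $c_0s$, and one loop at $p_i$ of length $c_ms$ for each such $m\ge1$.*

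*Proof.* Since $k_i<\frac12$, the angle of $W$ at $p_i$ is obtuse. So the circular sector of radius $s$ at the corner $p_j$ lies in $W$. Its double is a closed ball in a cone of angle $2\pi(1-k_j)$, with $p_i$ on the boundary. The saddle connections in this ball are the radius $\sigma$ and the chords from $p_i$ to itself. There is one chord for each subtended angle $2\pi m(1-k_j)<\pi$, and it has length $c_ms$.

It remains to show that no saddle connection leaves the ball. Let $q$ be the point nearest to $p_i$ on the infinite side of $W$ issuing from $p_j$. (If $k_j\le\frac12$, then $q=p_j$.) The possibly degenerate triangle $p_jp_iq$ lies in the circular sector.

The part $W'$ of $W$ beyond $[p_i,q]$ has both angles at least $\pi/2$. This is clear if $q=p_j$. Otherwise the angle at $q$ is $\pi/2$, and the two angles sum to $\pi+\Theta/2$. So the distance to $[p_i,q]$ is a convex function whose gradient is tangent to both infinite sides of $W'$. It is therefore convex along billiard paths in $W'\setminus[p_i,q]$.

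Geodesics of $Z_s$ project to billiard paths in $W$. Hence a geodesic that enters $W'\setminus[p_i,q]$ never returns to $[p_i,q]$, and is not a saddle connection. ∎

### Proof of part 4

Enlarge $M$ so that $M\ge1/\sin(\Theta/2)$ and $M\ge1/c_m$ for all admissible pairs and all $m$. Let $\varepsilon$ be small.

Represent each $Y\in B_{ij}$ with area $1$, and let $y$ be its cone point obtained by merging $i$ and $j$. The directions $\varphi$ at $y$ form a circle of length $\Theta$. Set

$$G_{ij}=\{(Y,\varphi,s):\ d_1(Y)\ge2M^3\varepsilon,\ \ 0<s<M\varepsilon\}.$$

The curvature gap of $B_{ij}$ is at least $\delta$. So for these $Y$, Lemma 2 gives injectivity radius at least $2M^2\varepsilon$ at every cone point.

Place $Q_s$ in $Y$ with its apex at $y$ and with $p_i$ in direction $\varphi$. It lies within distance $M^2\varepsilon$ of $y$. Remove it and glue the two sides. This gives a sphere $X(Y,\varphi,s)\in\mathcal M$ of area $1-\kappa s^2$. The inverse operation, slitting $\sigma$ and inserting $Q_s$, is Thurston's surgery [Th].

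*Step 1: the short saddle connections of $X=X(Y,\varphi,s)$.* A saddle connection of $X$ shorter than $M\varepsilon$ must meet $\sigma$. Otherwise it would be a saddle connection of $Y$, and so have length at least $2M^2\varepsilon$. Any path shorter than $M\varepsilon$ that meets $\sigma$ stays in the part of $X$ coming from the ball of radius $2M^2\varepsilon$ about $y$. That part is the same in $X$ as in $Z_s$. Hence *$X$ and $Z_s$ have the same saddle connections shorter than $M\varepsilon$.*

By Lemma 7, $\sigma$ is then the unique shortest saddle connection of $X$ with distinct endpoints. So $X$ determines $\sigma$, and therefore determines $\{i,j\}$ and $(Y,\varphi,s)$. We may thus regard the $G_{ij}$ as disjoint subsets of $\mathcal M$. By Lemma 6, $\sigma$ is also a Delaunay edge.

*Step 2: the measure on $G_{ij}$.* We claim that

$$d\mu(X)=\frac{\kappa s}{(1-\kappa s^2)^{n-2}}\;ds\,d\varphi\,d\mu(Y).\tag{5}$$

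This is a local statement. Let $z'$ be Thurston coordinates for $Y$, now without normalizing its area, and let $A'$ be its area form. Let $v\in\mathbb C$ be the vector of a side of the bigon in the same development.

Take Thurston coordinates $z$ for $X$ from a spanning tree $F$ containing $\sigma$. Then $X\setminus F$ is a simply connected subset of $Y$. Each vertex of its development is either a developed cone point of $Y$, or a developed copy of $y$ plus a constant multiple of $v$. So $z$ is linear in $(z',v)$, and

$$A(z)=A'(z')-\kappa|v|^2 .$$

The right side is a nondegenerate form in $n-2$ variables. So $(z',v)$ are linear coordinates for $X$.

Let $u_0,w'$ be coordinates for $Y$ as in (1). For $X$ we can take $w=(w',\zeta)$ with $\zeta=\sqrt\kappa\,v/u_0$. Since $s=|v|/\sqrt{A'}$, we have $|\zeta|^2=\kappa s^2(1-|w'|^2)$. For fixed $Y$, the argument of $\zeta$ is $\varphi$ plus a constant. Hence

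$$1-|w|^2=(1-|w'|^2)(1-\kappa s^2),\qquad dw=\kappa(1-|w'|^2)\,s\,ds\,d\varphi\,dw'.$$

Substituting into (1) gives (5).

*Step 3: the other surfaces contribute $O(\varepsilon^4)$.* Let $X$ have area $1$ and a saddle connection shorter than $\varepsilon$. By Lemma 2, its closest pair $x_i,x_j$ is at distance less than $M\varepsilon$. By Lemma 3, this pair is admissible once $\varepsilon$ is small.

A shortest path $\sigma$ from $x_i$ to $x_j$ is a simple saddle connection. Slit it and insert $Q_{|\sigma|}$. This gives a sphere $\widetilde Y\in B_{ij}$ of area between $1$ and $4$. Rescaling to area $1$ gives a triple $(Y,\varphi,s)$ with $s<M\varepsilon$.

If $d_1(Y)\ge2M^3\varepsilon$, then $X\in G_{ij}$. Otherwise $\widetilde Y$ has a path shorter than $4M^3\varepsilon$ from a cone point $x_h\ne y$ to another cone point. If this path misses the bigon, it is a path in $X$. If it meets the bigon, its initial part followed by part of $\sigma$ joins $x_h$ to $x_i$ in $X$. In both cases $d_2(X)<5M^3\varepsilon$.

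Such $X$ have total measure $O(\varepsilon^4)$ by Lemma 6. Each has a bounded number of saddle connections with $\ell<1$, by Lemma 5. So the complement of $\bigcup G_{ij}$ contributes $O(\varepsilon^4)$ to $\mu^{sc}(0,\varepsilon)$.

*Step 4: integration.* On $G_{ij}$, the $m$-th saddle connection of Lemma 7 has normalized length $c_ms/\sqrt{1-\kappa s^2}$. This is less than $\varepsilon$ exactly when

$$s<s_m:=\frac{\varepsilon}{\sqrt{c_m^2+\kappa\varepsilon^2}},$$

and $s_m<M\varepsilon$. By Step 1, there are no other saddle connections with $\ell<\varepsilon$. By (5), the contribution of $G_{ij}$ is therefore

$$\mu\{Y\in B_{ij}:d_1(Y)\ge2M^3\varepsilon\}\cdot\Theta\sum_{m\ge0}\int_0^{s_m}\frac{\kappa s\,ds}{(1-\kappa s^2)^{n-2}} .$$

By Lemma 6 applied to $B_{ij}$, the first factor is $\mu(B_{ij})+O(\varepsilon^2)$. Each integral is $\kappa\varepsilon^2/(2c_m^2)+O(\varepsilon^4)$. Finally,

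$$\frac{\Theta\kappa}{2}\sum_{m\ge0}c_m^{-2}=L_{ij}.$$

Summing over admissible pairs and adding Step 3 proves part 4, and completes the proof of the theorem. ∎
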